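\documentclass[a4paper,11pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HZ}{{\sf HZ}}
\newcommand{\TT}[3]{T_{#1,#2}^{#3}}
\newcommand{\C}[1]{{\bf Cond}~\ref{#1}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{cond}{Cond}

\begin{document}

\begin{center}
{\Large\bf Markovianity on the horizontal zigzag for probabilistic\\[2pt]
cellular automata: a short proof}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Casse and Marckert characterised the positive rate probabilistic cellular automata,
with two neighbours and a finite alphabet, which preserve the law of a Markov chain
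running along two consecutive lines of the space-time diagram. We give a short and
self-contained proof of their theorem. Two specialisations of a single local identity
determine the kernel of the chain along one line, and the whole statement can be read
from this kernel. The argument applies unchanged to a class of automata with some zero
rates, and it also settles the periodic case.\\
{\sf Keywords:} Probabilistic cellular automata, invariant distribution, Markov chain.\\
{\sf AMS classification: Primary 37B15; 60K35, Secondary 60J10.}
\end{abstract}

\section{Introduction}

{\bf Foreword.} {\sf Give each cell of $\Z$ a colour in $E=\{0,\dots,\kappa\}$, and
recolour all the cells at once: a cell of colour $a$ whose right neighbour has colour $b$
receives the colour $c$ with probability $\TT abc$. Two successive colourings interlace
into a zigzag. For which $T$ is there a stationary regime in which the colours met along
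this zigzag form a Markov chain, with a kernel $D$ for the steps down and a kernel $U$
for the steps up?

The answer is Theorem 2.6 of Casse \& Marckert \cite{CM}, restated below as Theorem
\ref{theo:main}. Its original proof describes a whole family of candidates $(D,U)$, and
then searches this family for a commuting pair. Here we look for the product $M=DU$
instead. We will see that the diagonal of $M$ has to be stationary for the automaton with
a single cell, and that the diagonal determines the rest of $M$. The kernels $D$ and $U$
are then obtained by summation.}

\centerline{------------------------------}
\medskip

Let us fix the vocabulary. The alphabet is $E=\{0,\dots,\kappa\}$ with $\kappa\geq1$, and
unspecified indices range over $E$. A {\it transition matrix} (TM) is a non negative array
$T=(\TT abc)$ such that $\sum_c\TT abc=1$. It has {\it positive rates} if none of its
entries vanishes. The associated {\it probabilistic cellular automaton} (PCA) on
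$\mathbb L=\Z$ or $\Z/n\Z$ is the Markov process $(S_t,t\geq 0)$ on $E^{\mathbb L}$ in
which, given $S_t$, the variables $S_{t+1}(i)$ are independent and
\[\mathbb P\big(S_{t+1}(i)=c~|~S_t\big)=\TT abc
\qquad\text{when } (S_t(i),S_t(i+1))=(a,b).\]
See Toom \& al. \cite{Toom} for general background.

\paragraph{Notation.} A {\it Markov kernel} (MK) is a stochastic matrix indexed by $E$.
A vector or a matrix is {\it positive} when all its entries are. If $m$ is a law on
$E^{\mathbb L}$, then $m\otimes T$ denotes the law of $(S_0,S_1)$ for the PCA started
from $m$.

\subsection{The two structures}

The {\it horizontal zigzag} consists of two consecutive lines of the space-time diagram,
visited in the order
\[\dots,\ S_0(i),\ S_1(i),\ S_0(i+1),\ S_1(i+1),\ \dots\]
It is denoted by $\HZ$ when $\mathbb L=\Z$ and by $\HZ(n)$ when $\mathbb L=\Z/n\Z$. For
a law $\pi$ on the zigzag, let $\pi_0$ and $\pi_1$ be the laws of its two lines. The PCA
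acts on the zigzag by replacing $(S_0,S_1)$ with $(S_1,S_2)$, so it sends $\pi$ to
$\pi_1\otimes T$. Therefore
\begin{equation}\label{eq:inv}
\pi\text{ is invariant}\quad\Longleftrightarrow\quad
\pi_0=\pi_1\ \text{ and }\ \pi=\pi_0\otimes T .
\end{equation}

\subsection{Markovianity on each structure}

Let $D$ and $U$ be two MK, and let $\rho$ be a law on $E$ such that $\rho DU=\rho$. Under
the law of the $(D,U)$ {\it horizontal zigzag Markov chain} (HZMC), a portion of $\HZ$
starting at any cell of the first line carries the word $a_0,c_0,a_1,\dots,c_{k-1},a_k$
with probability
\begin{equation}\label{eq:HZMC}
\rho_{a_0}\prod_{i=0}^{k-1}D_{a_i,c_i}U_{c_i,a_{i+1}}.
\end{equation}
Its first line is a stationary Markov chain with kernel $DU$ and marginal $\rho$. Its
second line is a stationary Markov chain with kernel $UD$ and marginal $\rho D$.

The cyclic version (HZCMC) is the law on $\HZ(n)$ proportional to
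$\prod_{i\in\Z/n\Z}D_{a_i,c_i}U_{c_i,a_{i+1}}$.

\subsection{References and contribution of this paper}

\subsubsection{Two colours. Known results}

For $\kappa=1$ and positive rates, the relevant condition is
\begin{equation}\label{eq:two}
\TT000\,\TT110\,\TT101\,\TT011=\TT111\,\TT001\,\TT010\,\TT100 .
\end{equation}
It goes back to Belyaev, Gromak \& Malyshev \cite{BGM} on the line, and to
Bousquet-M\'elou \cite{MBM} in the periodic setting.

\subsubsection{Finite alphabets. Known results}

Building a PCA from two commuting kernels is classical (Toom \& al.
\cite[Lemma 16.2]{Toom}; see also Vasilyev \cite{Vas}). The corresponding test for a
given triple $(D,U,T)$ is \cite[Theorem 2.3]{CM}. We prove it again as Proposition
\ref{pro:local}.

The real task is to eliminate $D$ and $U$. In \cite[Section 4]{CM} this takes three
stages. A solution of the local identity \eqref{eq:local} below is first constructed. All
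its solutions are then parametrised as $(D^\eta,U^\eta)$, with $\eta$ a law on $E$.
Finally the equation $D^\eta U^\eta=U^\eta D^\eta$ is expanded and transformed until its
diagonal part can be solved for $\eta$. Casse \cite{Casse} extends the result to Polish
alphabets and recovers the finite case, using the same family and the same equation
in $\eta$.

Our proof needs none of these stages. The idea of using the diagonal is due to \cite{CM}.
What is new is to apply it directly to the local identity, where it takes one line, and to
solve for $DU$ before anything is known about $D$ or $U$. Two other ingredients are
borrowed. The kernel $P$ in \eqref{eq:P} is an instance of the classical Doob transform,
and it appears at the end of the proof in \cite{CM} as the value of $D^\gamma U^\gamma$.
Rank one properties of matrices such as the $W^c$ of Section \ref{sec:proofs} occur in
\cite[Section 2.4]{CM} and, for a two-colour model, in Mu\~noz \& Nu\~no
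\cite[Remark 1]{MN}.

\subsubsection{Content}

Section \ref{sec:criteria} contains the test for $(D,U,T)$ and the statements on $\HZ$ and
$\HZ(n)$, which are proved in Section \ref{sec:proofs}. The complete proof of Theorem
\ref{theo:main} consists of Proposition \ref{pro:local} and Section \ref{sec:proofmain}.
The only outside result used is the Perron--Frobenius theorem. Numbered references to
\cite{CM} follow its arXiv version.

\section{Algebraic criteria}\label{sec:criteria}

\subsection{A classical fact and a standing assumption}

\begin{pro}[Perron--Frobenius, see {\cite[Chapter 1]{Sen}}]\label{pro:PF}
An irreducible non negative matrix has, up to scalar multiples, exactly one non negative
left eigenvector and exactly one non negative right eigenvector. Both are positive, and
they belong to the same eigenvalue, which is positive. In particular, an irreducible MK
has a unique invariant law, and this law is positive.
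\end{pro}

A non negative matrix whose row $0$ and column $0$ are positive is irreducible. Throughout
the paper we assume the following condition, which every positive rate TM satisfies.

\begin{cond}\label{cond:pos}
$\TT ab0>0$ and $\TT00c>0$ for all $a,b,c$.
\end{cond}

\subsection{Markovianity on $\HZ$}

\begin{pro}\label{pro:local}
The law of a $(D,U)$-HZMC is invariant iff $M:=DU$ is positive, $DU=UD$, and
\begin{equation}\label{eq:local}
M_{a,b}\,\TT abc=D_{a,c}\,U_{c,b}\qquad\text{for all }a,b,c.
\end{equation}
In this case $\rho D=\rho U=\rho$.
\end{pro}

\begin{proof}
Let $\pi$ be this law, and suppose that it is invariant. By \eqref{eq:inv}, $\pi_0$ is
stationary for the PCA. By \C{cond:pos}, from any configuration the PCA can produce a
block of $0$'s in one step, and any prescribed finite word in the next. So $\pi_0$ charges
every finite word, and $\rho$ and $M$ are positive. On two adjacent cells, $\pi_0=\pi_1$
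gives $\rho=\rho D$ and $M=UD$, whence also $\rho U=\rho DU=\rho$. On the word $a,c,b$,
the equality $\pi=\pi_0\otimes T$ is \eqref{eq:local} multiplied by $\rho_a$.

Conversely, inserting \eqref{eq:local} in \eqref{eq:HZMC} gives $\pi=\pi_0\otimes T$. The
two lines are stationary chains with the same positive kernel $DU=UD$, so $\pi_0=\pi_1$
by Proposition \ref{pro:PF}.
\end{proof}

The criterion involves the following objects from \cite{CM}, which depend only on $T$.
The MK $Y_{a,c}:=\TT aac$ is that of the PCA with a single cell. It is irreducible by
\C{cond:pos}; let $\nu$ be its invariant law. Consider the positive matrix
\[X_{b,a}:=\frac{\nu_a\,\TT aa0}{\TT ab0},\]
and its positive left and right eigenvectors $\gamma$ and $\mu$, normalised as follows:
\[\gamma X=\lambda\gamma,\qquad X\mu=\lambda\mu,\qquad
\sum_a\gamma_a=\sum_a\gamma_a\mu_a=1.\]
Finally, define two MK by
\begin{equation}\label{eq:DU}
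D^\gamma_{a,c}:=\frac{\sum_\ell\gamma_\ell\,\TT a\ell c/\TT a\ell0}
                     {\sum_\ell\gamma_\ell/\TT a\ell0},
\qquad
U^\gamma_{c,b}:=\frac{\gamma_b\,\TT 0bc/\TT 0b0}
                     {\sum_\ell\gamma_\ell\,\TT 0\ell c/\TT 0\ell0}.
\end{equation}

\begin{theo}[Casse \& Marckert]\label{theo:main}
Let $T$ have positive rates or, more generally, satisfy \C{cond:pos}. The PCA has an
invariant HZMC on $\HZ$ iff both conditions below hold.
\begin{cond}\label{cond:rank}
$\displaystyle \TT abc=\frac{\TT000\,\TT ab0\,\TT a0c\,\TT0bc}{\TT a00\,\TT0b0\,\TT00c}$
\quad for all $a,b,c$.
\end{cond}
\begin{cond}\label{cond:com}
$D^\gamma U^\gamma=U^\gamma D^\gamma$.
\end{cond}
\noindent When they hold, the $(D^\gamma,U^\gamma)$-HZMC is invariant, it is the only
invariant HZMC, and $(\gamma_a\mu_a,\,a\in E)$ is the unique invariant law of each of
$D^\gamma$, $U^\gamma$, $D^\gamma U^\gamma$ and $U^\gamma D^\gamma$.

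For $\kappa=1$, \C{cond:rank} is equivalent to \eqref{eq:two} and implies \C{cond:com}.
\end{theo}

This statement contains Theorem 2.6 of \cite{CM} (positive rates) and its extension,
Theorem 2.9 of \cite{CM}. The positivity of $DU$, which is assumed in that extension, is
here a consequence of Proposition \ref{pro:local}.

\subsection{Markovianity on $\HZ(n)$}

We leave aside $n=1$, where the PCA is just the Markov chain with kernel $Y$.

\begin{theo}\label{theo:cyc}
Assume \C{cond:pos} and let $n\geq2$. The PCA has an invariant HZCMC on $\HZ(n)$ iff $T$
satisfies \C{cond:rank} and the following condition.
\begin{cond}\label{cond:cyc}
$\displaystyle\prod_{i\in\Z/n\Z}(D^\gamma U^\gamma)_{a_i,a_{i+1}}
=\prod_{i\in\Z/n\Z}(U^\gamma D^\gamma)_{a_i,a_{i+1}}$
\quad for all $(a_i)\in E^{\Z/n\Z}$.
\end{cond}
\noindent The invariant HZCMC is then the one with kernels $(D^\gamma,U^\gamma)$. Under
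\C{cond:rank}, \C{cond:cyc} is automatic if $\kappa=1$, and it is equivalent to
\C{cond:com} if $n\geq3$.
\end{theo}

Thus the criterion is the same on $\Z$ and on every ring with at least three cells. Remark
\ref{rem:cyc} compares this with the formulation given in \cite{CM}.

\section{Proofs of Theorems \ref{theo:main} and \ref{theo:cyc}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proofmain}

Set
\begin{equation}\label{eq:P}
P_{a,b}:=\frac{\gamma_b\,X_{b,a}}{\lambda\,\gamma_a},
\qquad W^c_{a,b}:=P_{a,b}\,\TT abc .
\end{equation}
Since $\gamma X=\lambda\gamma$, $P$ is a positive MK. Since $X\mu=\lambda\mu$, its
invariant law is $(\gamma_a\mu_a)$. Its diagonal is $\nu/\lambda$. Row $a$ of $P$ is
proportional to $(\gamma_b/\TT ab0,\,b\in E)$, so that
\begin{equation}\label{eq:W}
W^c_{a,b}=\alpha_a\gamma_b\,\frac{\TT abc}{\TT ab0},
\qquad\text{with }\ \alpha_a:=\Big(\sum_\ell\gamma_\ell/\TT a\ell0\Big)^{-1}.
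\end{equation}
The definitions \eqref{eq:DU} therefore read
\begin{equation}\label{eq:marg}
D^\gamma_{a,c}=\sum_bW^c_{a,b},\qquad U^\gamma_{c,b}=W^c_{0,b}/D^\gamma_{0,c}.
\end{equation}

\begin{lem}\label{lem:rank}
If \C{cond:rank} holds, then $D^\gamma U^\gamma=P$ and $(D^\gamma,U^\gamma)$ satisfies
\eqref{eq:local}.
\end{lem}

\begin{proof}
By \eqref{eq:W}, \C{cond:rank} is the same as
\begin{equation}\label{eq:minor}
W^c_{a,b}\,W^c_{0,0}=W^c_{a,0}\,W^c_{0,b}\qquad\text{for all }a,b,c.
\end{equation}
As $W^c_{0,0}>0$, every row of $W^c$ is then a multiple of row $0$. By \eqref{eq:marg},
row $a$ has sum $D^\gamma_{a,c}$, and row $0$ divided by its sum is $U^\gamma_{c,\cdot}$.
Hence $P_{a,b}\TT abc=D^\gamma_{a,c}U^\gamma_{c,b}$. Summing over $c$ gives
$P=D^\gamma U^\gamma$.
\end{proof}

Here is the main step. If $(D,U)$ satisfies \eqref{eq:local}, take $b=a$ in that identity
and sum over $a$. This gives
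\begin{equation}\label{eq:diag}
\sum_aM_{a,a}\,Y_{a,c}=\sum_aU_{c,a}D_{a,c}=(UD)_{c,c}.
\end{equation}

\begin{lem}\label{lem:key}
Let $(D,U)$ be a pair of MK satisfying \eqref{eq:local}, such that $M=DU$ is positive and
has the same diagonal as $UD$. Then $M=P$, $(D,U)=(D^\gamma,U^\gamma)$, and
\C{cond:rank} holds.
\end{lem}

\begin{proof}
By \eqref{eq:diag}, the diagonal of $M$ is invariant for $Y$, so $M_{a,a}=s\nu_a$ for some
$s>0$.

Now take $c=0$ in \eqref{eq:local}. It shows that the law $\eta:=U_{0,\cdot}$ is positive,
and that $M_{a,b}\TT ab0/\eta_b=D_{a,0}$ does not depend on $b$. Comparing with $b=a$,
\[M_{a,b}=s\nu_a\,\frac{\TT aa0}{\TT ab0}\,\frac{\eta_b}{\eta_a}
=s\,\frac{\eta_b\,X_{b,a}}{\eta_a}.\]
The rows of $M$ sum to $1$, which means that $\eta X=\eta/s$. By Proposition \ref{pro:PF},
$\eta=\gamma$ and $s=1/\lambda$. Thus $M=P$.

Identity \eqref{eq:local} has become $W^c_{a,b}=D_{a,c}U_{c,b}$. This gives
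\eqref{eq:minor}, that is \C{cond:rank}, and by \eqref{eq:marg} it gives $D=D^\gamma$ and
$U=U^\gamma$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{theo:main}]
If a $(D,U)$-HZMC is invariant, Proposition \ref{pro:local} and Lemma \ref{lem:key} give
\C{cond:rank} and $(D,U)=(D^\gamma,U^\gamma)$, and then $DU=UD$ is \C{cond:com}.
Conversely, under these two conditions, Lemma \ref{lem:rank} and Proposition
\ref{pro:local} show that the $(D^\gamma,U^\gamma)$-HZMC is invariant.

In that case $D^\gamma U^\gamma=U^\gamma D^\gamma=P$ has $(\gamma_a\mu_a)$ as its unique
invariant law. This law is invariant for $D^\gamma$ and $U^\gamma$ by Proposition
\ref{pro:local}. These two kernels have no other invariant law: they are irreducible,
because $D^\gamma_{a,0}U^\gamma_{0,b}=W^0_{a,b}>0$ and
$D^\gamma_{0,c}U^\gamma_{c,0}=W^c_{0,0}>0$.

Finally, let $\kappa=1$. \C{cond:rank} is trivial when one of $a,b,c$ is $0$, and for
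$a=b=c=1$ it is \eqref{eq:two}. If it holds, Lemma \ref{lem:rank} and \eqref{eq:diag} show
that the diagonal of $U^\gamma D^\gamma$ is $\nu Y/\lambda=\nu/\lambda$, the same as that
of $D^\gamma U^\gamma=P$. A $2\times2$ MK is determined by its diagonal, so \C{cond:com}
follows.
\end{proof}

\subsection{Proof of Theorem \ref{theo:cyc}}

Let $\pi$ be the law of a $(D,U)$-HZCMC, and put $M=DU$ and $M'=UD$. The laws $\pi_0$ and
$\pi_1$ are proportional to $\prod_iM_{a_i,a_{i+1}}$ and $\prod_iM'_{a_i,a_{i+1}}$, with
the same normalising constant ${\sf Trace}(M^n)={\sf Trace}(M'^{\,n})$. So $\pi_0=\pi_1$
iff these products agree on every word. Given $S_0=(a_i)$, the variables $S_1(i)$ are
independent under $\pi$, with laws $D_{a_i,\cdot}\,U_{\cdot,a_{i+1}}/M_{a_i,a_{i+1}}$.

Suppose that $\pi$ is invariant. As in Proposition \ref{pro:local}, $\pi_0$ charges every
configuration. Since $n\geq2$, $M$ is positive, and $\pi=\pi_0\otimes T$ gives
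\eqref{eq:local}. On constant words, $\pi_0=\pi_1$ gives $M_{a,a}=M'_{a,a}$. Lemma
\ref{lem:key} now yields \C{cond:rank} and $(D,U)=(D^\gamma,U^\gamma)$, and then
$\pi_0=\pi_1$ is \C{cond:cyc}. The converse follows from Lemma \ref{lem:rank} and
\eqref{eq:inv}.

Clearly \C{cond:com} implies \C{cond:cyc}, which settles the case $\kappa=1$. Now let
$n\geq3$, assume \C{cond:rank} and \C{cond:cyc}, and put
$r_{a,b}=(U^\gamma D^\gamma)_{a,b}/P_{a,b}$. The word $(0,\dots,0)$ gives $r_{0,0}=1$, and
then the word $(a,b,0,\dots,0)$ gives $r_{0,a}\,r_{a,b}\,r_{b,0}=1$. The case $b=0$ shows
that $h_a:=r_{0,a}=1/r_{a,0}$ is positive, and so $r_{a,b}=h_b/h_a$. The rows of
$U^\gamma D^\gamma$ sum to $1$, so $Ph=h$, and $h$ is constant by Proposition
\ref{pro:PF}. Hence $U^\gamma D^\gamma=P=D^\gamma U^\gamma$.\qed

\begin{rem}\label{rem:cyc}
In \cite[Theorem 2.11]{CM}, the second condition is that $(D^\gamma U^\gamma)^k$ and
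$(U^\gamma D^\gamma)^k$ have the same diagonal for $k\leq\kappa+1$. It is used there as a
reformulation of the equality of cyclic products, but it is strictly weaker, and
\C{cond:cyc} should be used instead. To see this, identify $E$ with a non abelian group,
and take two positive laws $p,q$ on $E$ such that $p*q\neq q*p$. Put
$D_{a,c}=p(a^{-1}c)$ and $U_{c,b}=q(c^{-1}b)$, and define $T$ by \eqref{eq:local}. For
every $k$, the matrices $(DU)^k$ and $(UD)^k$ have constant diagonals and equal traces,
hence equal diagonals. By Lemma \ref{lem:key}, \C{cond:rank} holds and
$(D,U)=(D^\gamma,U^\gamma)$. Yet $DU\neq UD$, so no HZCMC is invariant when $n\geq3$.
\end{rem}

\end{document}
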